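# Entire functions with no arc-like Julia continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transcendental entire function is of *disjoint type* if it is hyperbolic and its Fatou set is connected. The components of its Julia set, compactified by adding $\infty$, are called *Julia continua*. Rempe proved that they always have span zero, and that they are arc-like under a geometric assumption on the function. He left open whether this assumption is needed. We show that it is, by constructing a disjoint-type entire function none of whose Julia continua is arc-like. Hence every Julia continuum of this function is a counterexample to Lelek's problem on continua of span zero, and we obtain a new proof of Hoehn's theorem that such counterexamples exist. Julia continua that are not arc-like also occur for functions with only two singular values.

## 1. Introduction

Let $f\colon\mathbb C\to\mathbb C$ be a transcendental entire function. Its *Fatou set* is the largest open set on which the iterates $f^n$ form a normal family, and its *Julia set* $J(f)$ is the complement. The first observation about the shape of such Julia sets is due to Fatou [Fat26], who found curves to infinity in some of them. Through work of Devaney and Krych [DK84] and of Aarts and Oversteegen [AO93], this grew into a complete description for small multiples of $e^z$ and $\sin z$. For these maps $J(f)$ is a *Cantor bouquet*, and in particular each of its components is an arc to infinity.

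These maps are of *disjoint type*: the Fatou set is the connected basin of an attracting fixed point, and the set of singular values is a compact subset of this basin. Every entire function with bounded singular set has a multiple of disjoint type, which has the same dynamics near infinity [Rem09]. So disjoint-type functions are the basic models for the whole Eremenko–Lyubich class. If $f$ is of disjoint type and $C$ is a component of $J(f)$, then $C\cup\{\infty\}$ is called a *Julia continuum* of $f$. Which continua arise in this way?

If $f$ has finite order, then all Julia continua are arcs [Bar07, RRRS11] and $J(f)$ is a Cantor bouquet [BJR12]. Pardo-Simón and Rempe [PR22] characterised the functions for which all Julia continua are arcs, and showed that their Julia sets need not be Cantor bouquets. In general $J(f)$ need not contain any arc [RRRS11], and all Julia continua may be pseudo-arcs [Rem16, BR21].

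In all these examples, the Julia continua still resemble arcs in the following sense. A non-degenerate continuum $X$ is *arc-like* if, for every $\varepsilon>0$, there is a continuous map $X\to[0,1]$ whose fibres have diameter less than $\varepsilon$. It has *span zero* if every subcontinuum of $X\times X$ whose two projections coincide meets the diagonal. A point of $X$ is *terminal* if the subcontinua containing it are linearly ordered by inclusion. Rempe [Rem16] proved the following.

1. Every Julia continuum has span zero, and $\infty$ is a terminal point.
2. Every arc-like continuum with a terminal point is homeomorphic to a Julia continuum.
3. If $f$ has bounded slope (a restriction on the spiralling of its tracts), or more generally *anguine* tracts, then all its Julia continua are arc-like.

Arc-like continua have span zero [Lel64], and Lelek's problem asked whether the converse holds. It does for hereditarily decomposable continua [Bin51] and for hereditarily indecomposable continua [HO16]. After about forty years, Hoehn [Hoe11] found a counterexample. The three results above would therefore classify all Julia continua, unless counterexamples to Lelek's problem occur among them. The possibility that they do is raised, and left open, in [Rem16, §1]. We show that they do, and that they can make up the whole Julia set.

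**Theorem 1.1.** *There is a disjoint-type entire function $f$ such that no Julia continuum of $f$ is arc-like.*

Together with (1), this gives a new proof of Hoehn's theorem. The function $f$ has an invariant Julia continuum. So the description of periodic Julia continua as inverse limits of interval maps, proved in [Rem16] for functions of bounded slope, also fails in general.

One might hope to repair (3) by allowing a few branch points. For a finite connected graph $G$, a continuum is *$G$-like* if it admits continuous maps onto $G$ with arbitrarily small fibres. The following more precise form of Theorem 1.1 shows that this does not help.

**Theorem 1.2** (No approximation by a finite graph). *There is a disjoint-type entire function $f$ with the following property. Every component of $J(f)$ contains infinitely many pairwise disjoint non-degenerate continua that are not arc-like, on each of which $f^n\to\infty$ uniformly. Consequently, no Julia continuum of $f$ is $G$-like for any finite graph $G$.*

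The phenomenon requires neither infinitely many singular values nor hyperbolicity.

**Corollary 1.3** (Speiser class and other parameters).

(a) *There is a disjoint-type entire function with exactly two singular values that has a Julia continuum which is not $G$-like for any finite graph $G$.*

(b) *The function $f$ in Theorem 1.2 can be chosen so that, for every $c\neq0$, the escaping set of $cf$ contains uncountably many pairwise disjoint non-degenerate continua that have span zero and are not arc-like.*

Our results show that the class of Julia continua is larger than the class in (2), but they do not identify it.

**Question 1.4.** Is every plane continuum of span zero with a terminal point homeomorphic to a Julia continuum?

**Question 1.5.** Does the Julia set of every disjoint-type entire function contain some arc-like continuum?

### Structure of the article and comments on the proofs

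Section 2 recalls logarithmic coordinates and Bishop's realisation theorems. These reduce our task to the construction of one simply connected domain $T$, the tract, that is disjoint from its vertical translates.

A Julia continuum is a nested intersection of iterated preimages of $T$. To prevent it from being arc-like, we need an obstruction of fixed size at *every* level. Our obstruction is a closed curve that does not factor through the real line, even approximately. Section 3 shows how three such curves can be combined into three new ones, called *zigzags*, with an arbitrarily small loss in the size of the obstruction. Section 4 provides the tools for building $T$. Section 5 contains the main step: if $T$ spirals suitably along three given polygons, then there are three new polygons whose preimages are zigzags over the given ones. The new polygons are disjoint from their own translates, so $T$ can spiral along them in turn. In Section 6 we iterate this step and prove the theorems.

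Two ideas come from Hoehn's construction [Hoe11]: each stage winds many times around the previous one, and a slow drift along the strands produces the obstruction. His argument concerns chain covers of triods, and we use none of his results. Tracts assembled inductively from pieces joined by narrow openings appear in [RRRS11] and [Rem16]. The new ingredients are the induction on triples of closed curves, and its realisation by conformal maps of a half-plane under the constraint of disjointness from translates.

### Basic notation

We write $\mathbb H$ for the right half-plane, $\mathbb D$ for the unit disc and $\Delta(z,r)$ for the open disc of radius $r$ around $z$. A *polygon* is a closed topological disc with piecewise linear boundary. A set $A\subset\mathbb C$ is *$p$-free* if it is disjoint from $A+ipk$ for all integers $k\ne0$. A $p$-free compact set has a $p$-free neighbourhood.

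A *path* is a continuous map from a compact interval to $\mathbb C$, and a *loop* is a closed path. Concatenation is written from left to right, and $a^{-1}$ is the reverse of $a$. Two paths are *$\eta$-close* if their uniform distance is less than $\eta$ after reparametrisation by an increasing homeomorphism. The index $j$ ranges over $\{0,1,2\}$, and subscripts such as $j+1$ are taken modulo $3$.

## 2. Preliminaries

### Logarithmic coordinates

It is convenient to rescale the usual logarithmic coordinates so that the period is $300i$ instead of $2\pi i$.

Let $T$ be an unbounded Jordan domain such that $\overline T$ is a $300$-free subset of $\mathbb H$, and $\operatorname{Re}z\to+\infty$ as $z\to\infty$ in $T$. Let $F\colon T\to\mathbb H$ be a conformal isomorphism with $F(\infty)=\infty$, extended periodically to $T+300i\mathbb Z$. We call $F$ a *model*. After rescaling, it is a disjoint-type map in the class $\mathcal B^{\mathrm p}_{\log}$ of [Rem16, PR22].

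The Julia set $J(F)$ consists of the points at which all iterates of $F$ are defined. An *address* is a sequence $\underline t=(t_n)_{n\geq0}$ in $300\mathbb Z$, and we put
$$J_{\underline t}=\{z\colon F^n(z)\in T+it_n\text{ for all }n\geq0\}.$$
The non-empty sets $J_{\underline t}$ are exactly the components of $J(F)$; see [Rem16] or [PR22, §2]. Adding $\infty$ to them gives the Julia continua of $F$.

**Theorem 2.1** (Realisation of models). *Let $F$ be a model.*

(a) *There is a disjoint-type entire function $f$ such that $f|_{J(f)}$ is topologically conjugate to the map induced by $F$ on $J(F)/300i\mathbb Z$.*

(b) *There is a disjoint-type entire function $\tilde f$ with exactly two singular values such that every Julia continuum of $F$ is homeomorphic to a Julia continuum of $\tilde f$.*

Both parts are due to Bishop, in [Bis15] and [Bis17] respectively. For these formulations see [Rem16] and, for (a), [PR22, §2].

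### Conformal geometry

A $300$-free domain $D$ contains no disc of radius greater than $150$. So if $\varphi\colon\mathbb H\to D$ is conformal, Koebe's one-quarter theorem gives
$$|\varphi'(w)|\leq \frac{600}{\operatorname{Re}w}.\tag{2.1}$$

We also use the Gehring–Hayman theorem [Pom92, Theorem 4.20].

**Theorem 2.2.** *There is a universal constant $C_0$ with the following property. In a simply connected domain $D\subsetneq\mathbb C$, the Euclidean length of a hyperbolic geodesic segment is at most $C_0$ times the length of any path in $D$ with the same endpoints.*

## 3. Independent loops and zigzags

This section is purely topological.

**Definition 3.1** (Lifts). Let $\rho\colon\mathbb R\to\mathbb C$ be continuous and let $a$ be a path. A *$\delta$-lift* of $a$, with respect to $\rho$, is a continuous real function $g$ on the same interval with $|\rho\circ g-a|\leq\delta$. Its *range* is the interval of its values. It is *closed* if its initial and final values agree.

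If $a$ and $b$ are $\eta$-close, then a $\delta$-lift of $a$ becomes a $(\delta+\eta)$-lift of $b$ after reparametrisation. The range and the initial and final values are unchanged.

**Definition 3.2** (Independent loops). Three loops $\alpha_0,\alpha_1,\alpha_2$ are *$\delta$-independent* if the following hold for every continuous $\rho\colon\mathbb R\to\mathbb C$.

- **(I1)** Each $\alpha_j$ has diameter at least $20+\delta$.
- **(I2)** No $\alpha_j$ has a closed $\delta$-lift.
- **(I3)** If $j\neq j'$ and $k\geq1$, then the range of a $\delta$-lift of $\alpha_j$ is never contained in the range of a $\delta$-lift of $\alpha_{j'}^k$.

Condition (I2) is the one that will rule out arc-likeness. The other two allow us to reproduce it.

For example, the boundaries of three squares of side $50$, at mutual distance at least $50$, are $2$-independent. Lifts of different squares have disjoint ranges, which gives (I3). Suppose that $g$ were a closed $2$-lift of one of them. Then $\rho\circ g$ would wind once around the centre of the square. This is impossible, since $g$ can be contracted within its range, where $\rho$ omits the centre.

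A *$k$-run* of a loop $\alpha$ is a path that traverses $\alpha$ exactly $k$ times, from any starting point and in either direction. Given positive integers $\ell\leq M$ and a number $\eta>0$, we define
$$
\begin{gathered}
C=2\ell,\qquad q=2\lceil \ell/\eta\rceil+1,\qquad K=13Cq,\qquad K'=q(4M+8C),\\
h_m=K'C+2M(m+2)+2C(N_0+\dots+N_{m-1}),\qquad N_m=q(2h_m+8C)\qquad(m\geq0).
\end{gathered}\tag{3.1}
$$
It will be important that $K$ does not depend on $M$.

**Definition 3.3** (Zigzags). A loop $\omega$ is a *zigzag over* the loops $(\alpha,\beta,\gamma)$, with parameters $(\ell,M,\eta)$ and precision $\theta$, if for some $n\geq1$ we can write $\omega=UV^{-1}$ with
$$
\begin{aligned}
U&=B_0\,\pi_0\,A_0A_0'\,\pi_2\,A_2A_2'\cdots A_{2n-2}A_{2n-2}'\,\pi_{2n},\\
V&=B_1\,\pi_1\,A_1A_1'\,\pi_3\,A_3A_3'\cdots A_{2n-1}A_{2n-1}'\,\pi_{2n+1},
\end{aligned}
$$
where the pieces have the following properties.

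- **(Z1)** $B_0$ and $B_1$ are $\theta$-close to $K'$-runs of $\beta$. The paths $A_m$ and $A_m'$ are $\theta$-close to $N_m$-runs of $\alpha$.
- **(Z2)** Each $\pi_m$ is $\theta$-close to a path of length at most $M$, and $\pi_0$ is $\theta$-close to a path of length at most $\ell$.
- **(Z3)** Some subpath of $\pi_{2n}$ is $\theta$-close to a $K$-run of $\gamma$.

**Proposition 3.4** (Zigzags inherit independence). *Let $0<2\eta<\delta\leq2$, and let $\alpha_0,\alpha_1,\alpha_2$ be $\delta$-independent loops, parametrised as $1$-Lipschitz maps on $[0,\ell]$. For each $j$, let $\omega_j$ be a zigzag over $(\alpha_j,\alpha_{j+1},\alpha_{j+2})$ with parameters $(\ell,M,\eta)$ and precision $\eta$. Then $\omega_0,\omega_1,\omega_2$ are $(\delta-2\eta)$-independent.*

The idea is as follows. In a closed lift of a zigzag, the runs of $\beta$ form a barrier, which forces $U$ and $V$ to move in the same direction along the line. After that, $U$ and $V$ overtake each other in turn, always during a run of $\alpha$. So almost all the ground they cover is occupied by runs of $\alpha$ or $\beta$, and no space is left for the run of $\gamma$.

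To measure this, we normalise $\rho$ so that
$$\operatorname{diam}\rho([\nu,\nu+1])=6\qquad\text{for all }\nu\in\mathbb Z.\tag{3.2}$$
When only finitely many lifts are under consideration, this is no restriction. We first change $\rho$ outside a compact interval containing their ranges, so that it is unbounded at both ends, and then reparametrise $\mathbb R$.

**Lemma 3.5.** *Let the $\alpha_j$ be as in Proposition 3.4, let $\rho$ satisfy (3.2), and let "lift" mean $(\delta-\eta)$-lift. Let $j\neq j'$.*

(a) *If a path has length at most $L\in\mathbb N$, then the range of any lift has length at most $2L$. In particular, the range of a lift of a $k$-run of $\alpha_j$ has length at most $kC$.*

(b) *For $x\in\mathbb N$, the initial and final values of a lift of a $qx$-run of $\alpha_j$ differ by more than $x$.*

(c) *The range of a lift of a run of $\alpha_j$ and the range of a lift of a run of $\alpha_{j'}$ intersect in a set of length less than $4C$.*

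(d) *Let $J$ be an interval in the range of a lift of a run of $\alpha_{j'}$. Suppose that every point of $J$ is within distance $d$ of the range of some lift of a $qx$-run of $\alpha_j$ with $x\geq4C$. Then $J$ has length less than $2d+8C$.*

*Proof.* (a) Consider a subpath of length at most $1$. The image under $\rho$ of the corresponding range has diameter at most $5$. By (3.2), this range contains no interval $[\nu,\nu+1]$, so its length is less than $2$.

(b) Extend $\alpha=\alpha_j$ periodically. After reversing the run if necessary, we have a lift $g$ of the restriction of $\alpha$ to an interval. We claim that
$$g(s+\tau)\neq g(s)\qquad\text{whenever }\ell\leq\tau\leq\ell+\eta.$$
Otherwise, since $\alpha$ is $1$-Lipschitz, $t\mapsto g(s+t\tau/\ell)$ would be a closed $\delta$-lift of $t\mapsto\alpha(s+t)$ on $[0,\ell]$. After shifting the base point, this contradicts (I2).

The admissible pairs $(s,\tau)$ form a convex set, so $g(s+\tau)-g(s)$ has constant sign, say positive. Put $\mu=\lceil\ell/\eta\rceil$. Every number that is at least $\mu\ell$ is a sum of numbers in $[\ell,\ell+\eta]$. Hence $g(t)>g(s)$ whenever $t\geq s+\mu\ell$.

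Now consider $q=2\mu+1$ consecutive periods, starting at $s$. The values of $g$ on the middle period lie between $g(s)$ and $g(s+q\ell)$. They fill an interval of length greater than $1$, since otherwise (3.2) would give $\operatorname{diam}\alpha\leq12+4$, contrary to (I1). Thus $g(s+q\ell)-g(s)>1$, and (b) follows.

(c) Suppose that lifts of a $k$-run of $\alpha_j$ and of a $k'$-run of $\alpha_{j'}$ both cover an interval $J$ of length $4C$. Then $k,k'\geq4$ by (a). Reverse the runs if necessary, and remove pieces of length at most $\ell$ from both ends. This leaves lifts of $\alpha_j^{k-1}$ and $\alpha_{j'}^{k'-1}$. By (a), both cover the middle half $J'$ of $J$. On one of the $k-1$ copies of $\alpha_j$, the first lift passes through the midpoint of $J$. By (a), the range of this copy lies in $J'$. This contradicts (I3).

(d) Suppose that $J$ has length at least $2d+8C$. By (b), some lift of a run of $\alpha_j$ has a range of length greater than $4C$ that comes within distance $d$ of the midpoint of $J$. This range meets $J$ in an interval of length at least $4C$, contradicting (c). $\square$

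*Proof of Proposition 3.4.* Condition (I1) is clear, since $\operatorname{diam}\omega_j\geq\operatorname{diam}\alpha_j-2\eta$. For the other two conditions we may assume (3.2). A $(\delta-2\eta)$-lift of a piece of $\omega_j$ gives a $(\delta-\eta)$-lift of the path to which this piece is $\eta$-close. So Lemma 3.5 applies to all pieces. We write "the range of a piece" for the range of the lift on it.

*Condition (I3).* Consider a $(\delta-2\eta)$-lift of $\omega_j^k$. By Lemma 3.5(a), each of its values is within distance $K'C+2M\leq h_0$ of the range of a piece $A_m$ or $A_m'$. On the other hand, the range of a lift of $\omega_{j'}$ contains that of an $N_0$-run of $\alpha_{j'}$, which has length greater than $2h_0+8C$ by (b). By (d), it is not contained in the range of the first lift.

*Condition (I2).* Suppose that $g$ is a closed $(\delta-2\eta)$-lift of $\omega_j=UV^{-1}$. It gives lifts of $U$ and $V$ with the same initial value. The estimates of Lemma 3.5 are unaffected by translating or reflecting the line, so we may assume that this value is $0$. Let $x_0$ be the value at the end of $B_0$. By (b), $|x_0|>4M+8C$.

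Let $\Pi$ be the path that remains when $B_0$ and $B_1$ are removed from $\omega_j$. Every point in its range is within distance $2M$ of the range of some $A_m$ or $A_m'$. By (d), the range of $\Pi$ does not contain the whole interval between $0$ and $x_0$. Since it contains $x_0$, it omits $0$. So we may assume that
$$g>0\quad\text{on }\Pi.$$

The starting points of $A_m$ and $A_{m+1}$ are reached, along $U$ or $V$, without traversing any $A_\nu$ or $A'_\nu$ with $\nu\geq m$. By (a), $g\leq h_m$ at these points. For the same reason, $g\leq h_{2n-1}$ on all of $U$.

By (b), the final value of $g$ on $A_m$ differs from the initial value by more than $h_m$. As it is positive, it must exceed $h_m$. Hence the range of $A_0$ contains $[s,h_0]$, where $s$ is its initial value, and for $m\geq1$ the range of $A_m$ contains $[h_{m-1},h_m]$. So the ranges of the $A_m$ cover $[s,h_{2n-1}]$. The ranges of $B_0$ and $\pi_0$ together cover $[0,s]$.

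Let $J\subset[0,h_{2n-1}]$ be the range of the subpath in (Z3). By (b), its length exceeds $13C$. But its intersection with the range of $B_0$ has length less than $4C$, by (c). The range of $\pi_0$ has length at most $C$, by (a). Finally, $J\cap[s,h_{2n-1}]$ has length less than $8C$, by (d). This is a contradiction. $\square$

## 4. Rooms and gates

The tract will be an increasing union of bounded Jordan domains, all containing a fixed base point $z_0$. A *marked domain* $(D,b)$ is a Jordan domain $D\ni z_0$ together with a point $b$ of its boundary in the sphere. Let $F_D\colon D\to\mathbb H$ be the conformal isomorphism with $F_D(z_0)=1$ and $F_D(b)=\infty$, and let $\varphi_D$ be its inverse. The hyperbolic geodesics of $D$ that end at $b$ are the images of horizontal rays under $\varphi_D$.

A marked domain $(\tilde D,\tilde b)$ is a *$\kappa$-extension* of a bounded marked domain $(D,b)$ if $D\subset\tilde D$, $\tilde b\notin\overline D$, and $\tilde D\cap\partial D$ is an open arc through $b$ contained in $\Delta(b,\kappa)$.

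Our extensions arise as follows. Let $R$ be a bounded Jordan domain with $\overline D\cap\overline R=\{b\}$, suppose that both boundaries are piecewise linear near $b$, and let $b'\in\partial R\setminus\{b\}$. For small $\kappa$, the domain
$$D_\kappa=D\cup\Delta(b,\kappa)\cup R,$$
marked at $b'$, is a $\kappa$-extension of $(D,b)$. We say that $R$ is *attached through the gate* $\Delta(b,\kappa)$.

**Lemma 4.1** (Narrow gates). *Let $(D,b)$ be a bounded marked domain.*

(a) *As $\kappa\to0$, we have $F_{\tilde D}\to F_D$ locally uniformly on $\overline D\setminus\{b\}$, and $\varphi_{\tilde D}\to\varphi_D$ locally uniformly on $\mathbb H$. The convergence is uniform over all $\kappa$-extensions $(\tilde D,\tilde b)$.*

(b) *Let $R$ and $D_\kappa$ be as above, and let $z\in R$. Then, as $\kappa\to0$,*
$$\operatorname{Re}F_{D_\kappa}(z)\to\infty\qquad\text{and}\qquad \frac{\sup_{D_\kappa\setminus R}|F_{D_\kappa}|}{\operatorname{Re}F_{D_\kappa}(z)}\to0.$$

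*Proof.* Let $G\colon D\to\mathbb D$ and $\tilde G\colon\tilde D\to\mathbb D$ be the Riemann maps that send $z_0$ to $0$ with positive derivative. The arc $c=\tilde D\cap\partial D$ is a cross-cut of $\tilde D$, and $D$ is one of its two sides. By Wolff's lemma [Pom92, §2.2], there is $r\in(\kappa,\sqrt\kappa)$ such that $\tilde G(\tilde D\cap\partial\Delta(b,r))$ has length $O(|\log\kappa|^{-1/2})$. For small $\kappa$, some arc of $\tilde D\cap\partial\Delta(b,r)$ separates $c$ from $z_0$. Hence $\tilde G(c)$ and $\mathbb D\setminus\tilde G(D)$ have uniformly small diameter. By Radó's theorem [Pom92, Theorem 2.11], $\tilde G\circ G^{-1}$ tends to the identity uniformly on $\overline{\mathbb D}$. Thus, uniformly,
$$\tilde G\to G\ \text{ on }\overline D\qquad\text{and}\qquad\tilde G\to G(b)\ \text{ on }\tilde D\setminus D.\tag{4.1}$$
In particular $\tilde G(\tilde b)\to G(b)$. Since $F_{\tilde D}=(\tilde G(\tilde b)+\tilde G)/(\tilde G(\tilde b)-\tilde G)$, this proves (a).

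For (b), let $\hat F_\kappa\colon D_\kappa\to\mathbb H$ be the conformal isomorphism with $\hat F_\kappa(z)=1$ and $\hat F_\kappa(b')=\infty$. The proof of (4.1) did not involve $\tilde b$, so it applies to $R\subset D_\kappa$ with base point $z$. As $b\neq b'$, it shows that $\hat F_\kappa$ converges uniformly on $D_\kappa\setminus R$ to a finite point of the imaginary axis. Both claims now follow from
$$F_{D_\kappa}=\frac{\hat F_\kappa-i\operatorname{Im}\hat F_\kappa(z_0)}{\operatorname{Re}\hat F_\kappa(z_0)}.\qquad\square$$

Call a property of the maps $F_D$ and $\varphi_D$ *stable* if it survives all sufficiently small perturbations in the sense of Lemma 4.1(a).

**Convention 4.2.** Whenever we attach a domain, we choose the gate so small that the finitely many stable properties established so far hold for *every* extension through this gate. We also keep the closure of the gate away from all parts of the construction that do not touch its centre.

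Next we describe the domains to be attached.

**Definition 4.3** (Rooms). Let $Y$ be a finite piecewise linear tree with two distinguished endpoints, the *entrance* $e$ and the *exit* $e'$. An *$\varepsilon$-room* around $Y$ is the interior $R$ of a polygon, with $Y\setminus\{e,e'\}\subset R$ and $e,e'\in\partial R$, together with finitely many cross-cuts of $R$, called *doors*. We require the following.

- The closures of the doors are pairwise disjoint and avoid $e$ and $e'$. At least one door separates $e$ from $e'$.
- Each door meets $Y$ in exactly one point. This is not a branch point, and $Y$ crosses the door there.
- Call the components of the complement of the doors in $R$ *cells*. Any two points in the closure of a cell are joined by a path of length less than $\varepsilon$ that lies in the cell, apart from its endpoints.

A sufficiently thin neighbourhood of $Y$, tapered at $e$ and $e'$ and cut into short pieces, is an $\varepsilon$-room. We can place doors at any finitely many given points of $Y$ other than branch points and endpoints.

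**Lemma 4.4** (Geodesics follow the tree). *Let $(D,b)$ be obtained from a marked domain by successively attaching $\varepsilon$-rooms around trees $Y_1,\dots,Y_\nu$. Suppose that the exit of each tree is the entrance of the next, and that $b$ is the last exit. Let $z$ be an endpoint of $Y=\bigcup Y_\mu$ that lies inside a room, and let $\Gamma$ be the geodesic of $D$ from $z$ to $b$. Let $y_0=z$, and let $y_1,y_2,\dots$ be the successive points at which the arc of $Y$ from $z$ to $b$ crosses a door.*

*Then $\Gamma$ meets all these doors, and its first meetings $y_1',y_2',\dots$ with them occur in the same order. Put $y_0'=z$. For $s<s'$, the part of $\Gamma$ from $y_s'$ to $y_{s'}'$ is $(2C_0+2)\varepsilon$-close to the arc of $Y$ from $y_s$ to $y_{s'}$.*

*Proof.* Each of these doors is a cross-cut of $D$ that the arc of $Y$ crosses exactly once. So it separates $z$ from $b$ and from all later doors. This gives the first claim.

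For the second, it suffices to treat $s'=s+1$. The points $y_s'$ and $y_{s+1}'$, and the arc of $Y$ from $y_s$ to $y_{s+1}$, lie in the closure of one cell, or of two cells that meet at the centre of a gate. So $y_s'$ and $y_{s+1}'$ are joined in $D$ by a path of length less than $2\varepsilon$. By Theorem 2.2, the part of $\Gamma$ between them stays within distance $2C_0\varepsilon$ of $y_s'$. The arc of $Y$ stays at distance less than $2\varepsilon$ from $y_s'$. $\square$

## 5. Realising zigzags by conformal maps

We regard the boundary of a polygon as a loop, with some choice of base point and orientation.

**Proposition 5.1** (Inductive step). *Let $(E,a)$ be a bounded marked domain whose boundary is piecewise linear near $a$. Let $\Omega$ be a polygon with $\overline E\cap\Omega=\{a\}$, and let $b\in\partial\Omega\setminus\{a\}$. Let $W\supset\Omega\setminus\{b\}$ be a bounded open set such that $\overline E\cup\overline W$ is $300$-free. Let $P_0,P_1,P_2$ be polygons whose nine translates by $0$, $100i$ and $200i$ are pairwise disjoint and lie in the interior of $\Omega$. Finally, let $X,\eta>0$ and $0<\theta<1$.*

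*Then there are integers $\ell\leq M$, with $\ell$ at least the perimeter of each $P_j$, a marked domain $(D,b)$, and polygons $P_0',P_1',P_2'$ such that the following hold.*

(a) *$D$ is obtained from $E$ by attaching nine rooms contained in $\Omega$, through gates whose closures lie in $W$.*

(b) *The $P'_j$ are $100$-free and lie in disjoint closed vertical strips, ordered from left to right.*

(c) *The number $X'=\min_{P_0'}\operatorname{Re}$ satisfies $X'>X$, and $|F_D|<X'/2$ on $\overline E$.*

(d) *The loop $\varphi_D\circ\partial P_j'$ is a zigzag over $(\partial P_j+100ij,\ \partial P_{j+1}+100ij,\ \partial P_{j+2}+100ij)$, with parameters $(\ell,M,\eta)$ and precision $\theta$.*

*Remark.* We use nine translates because three disjoint trees cannot each join the same three polygons from outside.

*Proof.* Put $\varepsilon=\theta/(2C_0+4)$, and write
$$\mathsf A_j=P_j+100ij,\qquad \mathsf B_j=P_{j+1}+100ij,\qquad \mathsf C_j=P_{j+2}+100ij.$$
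These are the nine polygons in the statement. All domains below lie in $\overline E\cup\overline W$, so (2.1) applies to them.

**The tree.** Draw a piecewise linear arc from $a$ to $b$ through the interior of $\Omega$, divided into nine subarcs, together with six disjoint side arcs. We arrange the following for each $j$.

- A side arc joins an interior point of subarc number $3j+1$ to a point of $\partial\mathsf B_j$.
- A side arc joins an interior point of subarc number $3j+2$ to a point of $\partial\mathsf C_j$.
- A short interior piece of subarc number $3j+3$ runs along $\partial\mathsf A_j$.

The union is a tree that does not otherwise meet the nine polygons. Such a tree exists because any two ordered families of nine disjoint polygons in the interior of $\Omega$ differ by a piecewise linear homeomorphism fixing $\partial\Omega$. Let $\ell$ be an integer that bounds the length of this tree and the perimeters of the $P_j$. This determines $K$.

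By a *spiral with $k$ turns* in one of the polygons we mean a piecewise linear arc that starts on its boundary and then winds inwards, so near the boundary that its first $k'$ turns are $\varepsilon$-close to a $k'$-run of the boundary for each $k'\leq k$.

Prolong the side arc ending on $\partial\mathsf C_j$ by a spiral with $K$ turns in $\mathsf C_j$, for each $j$. Let $L$ be the total length of the resulting tree, and choose an integer
$$M\geq\max(\ell,\ 2C_0(L+3)).$$
This determines $K'$ and all the $N_m$. Then prolong the side arc ending on $\partial\mathsf B_j$ by a spiral with $K'$ turns in $\mathsf B_j$. The spirals in the $\mathsf A_j$ will be chosen later.

We now treat $j=0,1,2$ in turn, attaching three $\varepsilon$-rooms each time. Each room lies in $\Omega$ and surrounds one of the nine subarcs together with its side arc and spiral. We take it so thin that its closure meets the closure of the current domain only at the entrance, meets the remainder of the tree only at the exit, and avoids the polygons $\mathsf A_{j'}$ that belong to later subarcs.

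Fix $j$. Let $y_\beta$ and $z_\beta$ be the outer and inner endpoints of the spiral in $\mathsf B_j$, and let $y_\gamma$ and $z_\gamma$ be those of the spiral in $\mathsf C_j$. We write $F$ and $\varphi$ for the maps of the current marked domain, and put $w_\beta=F(z_\beta)$ and $w_\gamma=F(z_\gamma)$ once these are defined.

**The first room.** Attach a room around subarc $3j+1$, with a door at $y_\beta$. By Lemma 4.1(b), we can choose the gate so that
$$\operatorname{Re}w_\beta>\max(X,\ 10^6/\varepsilon)\qquad\text{and}\qquad|F|<\tfrac12\operatorname{Re}w_\beta\ \text{ on }\overline E.\tag{5.1}$$
If $j>0$, we also ensure that $w_\beta$ lies strictly to the right of $P'_{j-1}$. These properties are stable.

**The second room.** Attach a room $R$ around subarc $3j+2$, with a door at $y_\gamma$, and call the resulting domain $D'$. By Lemma 4.1(b), we can choose the gate so that $|F|<\frac12\operatorname{Re}w_\gamma$ on $D'\setminus R$. Then $\varphi$ maps the half-plane $\{\operatorname{Re}w\geq\operatorname{Re}w_\gamma-1\}$ into $R$. Hence the following hold if we choose first $H$ and then $r$ sufficiently large.

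1. $|w_\gamma-w_\beta|+100<H$, $\ r>600H/\varepsilon$, and $\operatorname{Re}w_\beta+2<\operatorname{Re}w_\gamma<r-1$.
2. $\varphi$ maps the rectangle $\{\operatorname{Re}w_\gamma-1\leq\operatorname{Re}w\leq r,\ |\operatorname{Im}(w-w_\beta)|\leq H\}$ into $R$, and the segment from $w_\beta$ to $r+i\operatorname{Im}w_\beta$ into $D'$.
3. The door at $y_\gamma$ separates $z_\gamma$ from $\varphi(r+i\operatorname{Im}w_\gamma)$.

With $H$, $r$, $R$ and $D'$ fixed, these properties are stable.

**The third room.** Let $y_\alpha$ be the first point of subarc $3j+3$ on $\partial\mathsf A_j$. Replace the piece that runs along $\partial\mathsf A_j$ by an arc inside $\mathsf A_j$ with the same endpoints, which begins with a spiral with $N_{2\lceil H\rceil}$ turns. This is possible because the spiral does not separate the interior of $\mathsf A_j$. For $m\leq 2\lceil H\rceil$, let $y_m$ be the point reached after $N_m$ turns. Attach a room around the modified subarc, with doors at $y_\alpha$ and at all the $y_m$.

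From now on, $F$, $\varphi$, $w_\beta$ and $w_\gamma$ refer to the domain with all three rooms attached. By Convention 4.2, (5.1) and properties (1)–(3) still hold. By (2.1), each of the following moves changes the value of $\varphi$ by less than $\varepsilon$:

- **(M1)** moving a point by at most $200$ within the half-plane $\{\operatorname{Re}w\geq\operatorname{Re}w_\beta\}$;
- **(M2)** moving a point of real part at least $r$ vertically by at most $H$.

Follow the horizontal ray from $w_\beta$ to the right. By Lemma 4.4, its image under $\varphi$ first meets the doors at $y_\beta,y_\alpha,y_0,y_1,\dots$ in this order. Let
$$r_\beta<r_\alpha<r_0<r_1<\cdots$$
be the real parts of the corresponding points on the ray. Similarly, let $r_\gamma$ be the real part at which the image of the ray from $w_\gamma$ first meets the door at $y_\gamma$. By (2) and (3),
$$r_\gamma<r<r_\alpha.$$

**The polygon $P_j'$.** Put $n=\lfloor|\operatorname{Im}(w_\gamma-w_\beta)|/100\rfloor+1$, so that $100n<H$. For $0\leq s\leq n$ let $v(s)=\operatorname{Im}w_\beta\pm100s$, with the sign chosen so that $|v(n)-\operatorname{Im}w_\gamma|\leq100$. Choose real numbers with
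$$
\begin{gathered}
\operatorname{Re}w_\beta=x_0<x_1<\min(x_0+1,\ r_\beta),\\
\operatorname{Re}w_\gamma-1<x_2<\dots<x_{2n}=\operatorname{Re}w_\gamma<x_{2n+1}<\operatorname{Re}w_\gamma+1.
\end{gathered}
$$
By (1), $x_1<x_2$ and $x_{2n+1}<r$. Define
$$p_m=x_m+iv(\lfloor m/2\rfloor)\quad(0\leq m\leq2n+1),\qquad p_m^*=r_m+iv(\lfloor m/2\rfloor+\tfrac12)\quad(0\leq m\leq2n-1).$$
Let $\tilde U$ and $\tilde V$ be the piecewise linear paths with successive vertices
$$\tilde U\colon\ p_0,\ p_0^*,\ p_2,\ p_2^*,\ \dots,\ p_{2n},\qquad\qquad\tilde V\colon\ p_0,\ p_1,\ p_1^*,\ p_3,\ p_3^*,\ \dots,\ p_{2n+1},\ p_{2n}.$$
Apart from the two short horizontal sides of $\tilde V$, they are graphs $s\mapsto u_0(s)+iv(s)$ and $s\mapsto u_1(s)+iv(s)$. The functions $u_0$ and $u_1$ are affine between consecutive points of $\frac12\mathbb Z$. Since the sequences $(x_m)$ and $(r_m)$ are strictly increasing, we have
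$$u_0(s)<u_1(s)<u_0(s+1)$$
at these points, and hence wherever the terms are defined. So $\tilde U\tilde V^{-1}$ bounds a polygon $P_j'$, and this polygon is $100$-free. Its leftmost point is $p_0=w_\beta$.

**The image of $\partial P'_j$ is a zigzag.** Cut $\tilde U$ and $\tilde V$ where they first reach real part $r_\beta$, and also at all points of real part $r_\alpha$. Name the images of the resulting pieces under $\varphi$ as in Definition 3.3. Each comparison with a run below has three errors. One of (M1) and (M2) contributes $\varepsilon$, Lemma 4.4 contributes $(2C_0+2)\varepsilon$, and the spiral contributes $\varepsilon$. Their sum is $\theta$.

The first pieces of $\tilde U$ and $\tilde V$ lie over $[x_0,r_\beta]$, within vertical distance $50$ of the ray from $w_\beta$. By (M1) and Lemma 4.4, their images follow the spiral from $z_\beta$ to $y_\beta$. So $B_0$ and $B_1$ are $\theta$-close to $K'$-runs of $\partial\mathsf B_j$. In the same way, $\pi_0$ and $\pi_1$ are $\theta$-close to the arc of the tree from $y_\beta$ to $y_\alpha$, which has length at most $\ell$.

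The two pieces that meet at $p_m^*$ lie over $[r_\alpha,r_m]$, within vertical distance $H$ of the ray from $w_\beta$. By (M2) and Lemma 4.4, their images follow the spiral from $y_\alpha$ to $y_m$ and back. So $A_m$ and $A_m'$ are $\theta$-close to $N_m$-runs of $\partial\mathsf A_j$. This proves (Z1).

For $m\geq2$, let $\sigma_m$ be the horizontal segment from $p_m$ to real part $r_\alpha$. By (M1), $\pi_m$ is $\varepsilon$-close to $\varphi(\sigma_m)$, traversed once in each direction if $m<2n$, and just once otherwise. Now $\varphi(\sigma_m)$ is a geodesic segment. One of its endpoints lies in $R$, by (2). The other is joined to the door at $y_\alpha$ by the image of a vertical segment, and this image has length less than $\varepsilon$ by (2.1) and (1). Travelling along the tree, we can therefore connect the two endpoints within the domain by a path of length at most $L+3\varepsilon$. This path does not follow the spirals in $\mathsf A_j$ and $\mathsf B_j$, whose lengths are not counted in $L$. By Theorem 2.2, $\varphi(\sigma_m)$ has length at most $M/2$. This proves (Z2).

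The last piece of $\tilde U$ contains a segment that lies over $[\operatorname{Re}w_\gamma,r_\gamma]$, within vertical distance $150$ of the ray from $w_\gamma$. By (M1) and Lemma 4.4, its image follows the spiral in $\mathsf C_j$, and so it is $\theta$-close to a $K$-run of $\partial\mathsf C_j$. This proves (Z3).

We now keep $P_j'$ fixed. Closeness of paths is defined by a strict inequality, so (d) is a stable property. For $j=0$, property (c) holds by (5.1), and it is stable as well. Both therefore persist while the remaining rooms are attached. $\square$

## 6. Proof of the main theorems

### Construction of the tract

For $k\geq0$, put
$$\eta_k=\frac{2^{-k}}{10},\qquad\theta_k=\frac{\eta_k}4,\qquad\delta_0=2,\qquad\delta_{k+1}=\delta_k-2\eta_k.$$
Then $\delta_k>1$ for all $k$. We construct, for each $k$, three $100$-free polygons $P^k_0,P^k_1,P^k_2$ that lie in disjoint closed vertical strips, ordered from left to right. We start with the squares
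$$P^0_j=\{x+iy\colon 0\leq x-10^4-100j\leq50,\ 0\leq y\leq50\}.$$

Once the $P^k_j$ are known, we define $X_k$, $\Omega_k$ and $S_k$ as follows. Let $X_k=\min_{P^k_0}\operatorname{Re}$. Join a rightmost point of $P_0^k$ to a leftmost point of $P_1^k$ by a segment, and do the same for $P_1^k$ and $P_2^k$. Add a horizontal segment of length $1$ that extends to the left from a leftmost point of $P_0^k$. The resulting set is $100$-free. Take its translates by $0$, $100i$ and $200i$, and join their left ends by a vertical segment. This gives a contractible $300$-free polyhedron.

Let $\Omega_k$ be a $300$-free polygon that is a thin neighbourhood of this polyhedron, with a unique leftmost point $a_k$ and a unique rightmost point $b_k$. Let $S_k$ be a closed rectangle, with left side at real part $X_k-3$, whose interior contains $\Omega_k$. Let $\hat S_k$ be the closed $2$-neighbourhood of $S_k$.

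We also construct marked domains $(E_k,a_k)$ such that $a_k$ is the unique rightmost point of $\overline{E_k}$, and $\overline{E_k}\cup\Omega_k$ is $300$-free. Let $E_0$ be a small triangle with these properties, and fix $z_0\in E_0$.

Given $E_k$ and the $P_j^k$, apply Proposition 5.1 with $\Omega=\Omega_k$, $b=b_k$, $\eta=\eta_k$ and $\theta=\theta_k$. For $W$ we take a thin neighbourhood of $\Omega_k\setminus\{b_k\}$ in $S_k\cap\{\operatorname{Re}z<\operatorname{Re}b_k\}$. We obtain a marked domain $(D_k,b_k)$ and polygons $P_j^{k+1}$. By taking $X$ large, we ensure that
$$X_{k+1}>10^6X_k/\theta_k\qquad\text{and}\qquad|z|<X_{k+1}/2\ \text{ for all }z\in E_k\cup\hat S_k.\tag{6.1}$$
In particular, the sets $\hat S_k$ are pairwise disjoint. By parts (a) and (c) of the proposition,
$$\varphi_{D_k}(S_{k+1})\subset D_k\setminus E_k\subset S_k.\tag{6.2}$$

Take a thin rhombus with diagonal $[b_k,a_{k+1}]$. The sets $\overline{D_k}$, the closed rhombus and $\Omega_{k+1}$ lie in adjacent vertical strips, and meet the dividing lines only at $b_k$ and $a_{k+1}$. So their union is $300$-free. Attach the rhombus to $D_k$ to obtain $(E_{k+1},a_{k+1})$. We choose the gate inside $S_k$, and so small that $\overline{E_{k+1}}\cup\Omega_{k+1}$ is $300$-free. By Lemma 4.1(a), we can also ensure that the maps $F$ and $\varphi$ of every extension through this gate satisfy
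$$|F|<X_{k+1}/2\ \text{ on }E_k\qquad\text{and}\qquad|\varphi-\varphi_{D_k}|<\theta_k\ \text{ on }S_{k+1}.\tag{6.3}$$
This completes the induction.

Let $T=\bigcup_kE_k$. Each attachment replaces a short boundary arc by another arc with the same endpoints, and
$$T\setminus E_k\subset\{\operatorname{Re}z\geq X_k-3\}.\tag{6.4}$$
So $T$ is an unbounded Jordan domain in which $\operatorname{Re}z\to+\infty$ as $z\to\infty$, and $\overline T=\bigcup_k\overline{E_k}$ is $300$-free. Mark $T$ at $\infty$, and write $F=F_T$ and $\varphi=\varphi_T$ from now on. Then $F$ is a model, and (6.3) holds for all $k$. The half-plane $\{\operatorname{Re}z\geq1200\}$ contains $T$ and all the $\hat S_k$, and $\varphi$ is $\frac12$-Lipschitz there by (2.1).

### Continua that are not arc-like

Let $\underline t$ be an address with $t_0=0$. Define
$$\varphi_k(w)=\varphi(w+it_k)\qquad\text{and}\qquad\Phi_k=\varphi_1\circ\dots\circ\varphi_k,$$
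where $\Phi_0$ is the identity. We call $\underline t$ *tame* if $|t_{k+1}|\leq X_k$ for all $k\geq0$.

**Proposition 6.1.** *If $\underline t$ is tame, then $Z(\underline t)=\bigcap_{k\geq0}\Phi_k(\hat S_k)$ is a continuum. It admits no continuous map to $\mathbb R$ whose fibres all have diameter less than $1/2$. In particular, it is non-degenerate and not arc-like.*

*Proof.* By (2.1) and (6.1), $|\varphi_{k+1}-\varphi|\leq600X_k/(X_{k+1}-3)<\theta_k$ on $S_{k+1}$. With (6.3), this gives
$$|\varphi_{k+1}-\varphi_{D_k}|<2\theta_k\quad\text{on }S_{k+1}.\tag{6.5}$$
Since $\varphi_{k+1}$ is $\frac12$-Lipschitz, (6.2) and (6.5) imply that $\varphi_{k+1}(\hat S_{k+1})\subset\hat S_k$. So $Z=Z(\underline t)$ is a nested intersection of continua, and hence a continuum.

Define
$$\lambda_0(x+iy)=x+i\operatorname{dist}(y,100\mathbb Z)\qquad\text{and}\qquad\lambda_k=\lambda_0\circ\Phi_k.$$
These maps are $1$-Lipschitz on $\{\operatorname{Re}z\geq1200\}$. We extend them to $1$-Lipschitz maps of $\mathbb C$ by first projecting onto this half-plane. Moreover,
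$$|\lambda_k(z+100ij)-\lambda_k(z)|<\theta_k\qquad\text{when }\operatorname{Re}z\geq X_k.\tag{6.6}$$
For $k=0$ the left side vanishes, and for $k\geq1$ it is at most $600\cdot200/X_k$ by (2.1).

*Claim.* For every $k$, the loops $\alpha^k_j=\lambda_k\circ\partial P^k_j$ are $\delta_k$-independent.

The map $\lambda_0$ is the identity on the squares $P^0_j$, so the case $k=0$ is the example after Definition 3.2. Suppose that the claim holds for $k$, and let $\ell$ and $M$ be the integers from the corresponding application of Proposition 5.1. Parametrise each $\partial P_j^k$ with constant speed on $[0,\ell]$, so that the $\alpha_j^k$ are $1$-Lipschitz.

By Proposition 5.1(d) and (6.5), the loop $\varphi_{k+1}\circ\partial P_j^{k+1}$ is a zigzag with precision $3\theta_k$ over the translates of $(\partial P^k_j,\partial P^k_{j+1},\partial P^k_{j+2})$ by $100ij$. Apply the $1$-Lipschitz map $\lambda_k$ and use (6.6). We find that $\alpha_j^{k+1}$ is a zigzag over $(\alpha^k_j,\alpha^k_{j+1},\alpha^k_{j+2})$, with parameters $(\ell,M,\eta_k)$ and precision $4\theta_k=\eta_k$. Proposition 3.4 now gives the claim for $k+1$.

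Suppose that $g\colon Z\to\mathbb R$ is continuous with fibres of diameter less than $1/2$. By compactness, there is $\kappa>0$ such that $|g(z)-g(z')|\leq\kappa$ implies $|z-z'|<1/2$. Divide the interval $g(Z)$ into subintervals of length at most $\kappa$. At each of their endpoints $u$, choose $z\in g^{-1}(u)$ and put $\rho(u)=\lambda_0(z)$. Interpolate linearly, and extend $\rho$ continuously to $\mathbb R$. Then $|\rho\circ g-\lambda_0|<1/2$ on $Z$.

Extend $g$ continuously to $\mathbb C$. The same inequality holds on a neighbourhood of $Z$, and this neighbourhood contains $\Phi_k(\hat S_k)$ for large $k$. For such $k$, the function $g\circ\Phi_k\circ\partial P^k_0$ is a closed $\delta_k$-lift of $\alpha_0^k$. This contradicts the claim. $\square$

To reach all Julia continua, we show that every address that occurs becomes tame when it is delayed.

**Lemma 6.2.** *Suppose that $t_0=0$ and $J_{\underline t}\neq\emptyset$. Then, for all sufficiently large $k$, the address $\underline t^{(k)}$ obtained by placing $k$ zeros in front of $\underline t$ is tame.*

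*Proof.* Let $z\in J_{\underline t}$ and put $\zeta_n=F^n(z)-it_n\in T$. Choose $m$ with $\zeta_0\in E_m$. If $\zeta_n\in E_{m+n}$, then
$$|F^{n+1}(z)|=|F(\zeta_n)|<X_{m+n+1}/2$$
by (6.3). So $\zeta_{n+1}\in E_{m+n+1}$ by (6.4), and by (6.1),
$$|t_{n+1}|\leq|F^{n+1}(z)|+|\zeta_{n+1}|\leq X_{m+n+2}.$$
By induction, this holds for all $n\geq0$. Hence $\underline t^{(k)}$ is tame for $k\geq m+2$. $\square$

*Proof of Theorems 1.1 and 1.2.* Let $\underline t$ be as in Lemma 6.2, with associated maps $\Phi_n$. For large $k$, put
$$Z_k=\bigcap_{n\geq0}\Phi_n(\hat S_{k+n})\subset\hat S_k.$$
The injective map $\varphi^k$ takes $Z_k$ homeomorphically onto $Z(\underline t^{(k)})$. By Proposition 6.1, $Z_k$ is a non-degenerate continuum that is not arc-like. The $Z_k$ are pairwise disjoint because the $\hat S_k$ are. Furthermore,
$$F^n(Z_k)\subset(T\cap\hat S_{k+n})+it_n\qquad\text{for all }n\geq0.$$
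So $Z_k\subset J_{\underline t}$, and $\operatorname{Re}F^n\geq X_{k+n}-5$ on $Z_k$.

Let $f$ be the function provided by Theorem 2.1(a). The closed set $J(F)\cap T$ projects homeomorphically onto $J(F)/300i\mathbb Z$. So every component of $J(f)$ is the homeomorphic image of a non-empty set $J_{\underline t}$ with $t_0=0$. Homeomorphisms are proper, so the conjugacy preserves uniform escape. This proves the first statement of Theorem 1.2.

Suppose that a Julia continuum of $f$ is $G$-like for a finite graph $G$. We may assume that $G$ is a simplicial complex, say with $\nu$ vertices. Choose $\nu+1$ pairwise disjoint non-degenerate subcontinua that are not arc-like. Let $\varepsilon$ be smaller than their mutual distances, and so small that none of them maps to an interval with fibres of diameter less than $\varepsilon$. Under a map to $G$ with fibres of diameter less than $\varepsilon$, they have pairwise disjoint images. One of these images contains no vertex, so it lies inside an edge. This contradicts the choice of $\varepsilon$, and proves Theorem 1.2. Theorem 1.1 is the case where $G$ is an arc. $\square$

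*Proof of Corollary 1.3.* We have just seen that no Julia continuum of $F$ is $G$-like for a finite graph $G$. So (a) follows from Theorem 2.1(b).

For (b), fix $c\neq0$. By [Rem09, Theorem 1.1], there are $R>0$ and a homeomorphism $\psi\colon\mathbb C\to\mathbb C$ such that $\psi\circ f=(cf)\circ\psi$ at all points whose orbit under $f$ stays in $\{|z|\geq R\}$. Consider the uncountably many addresses with $t_0=0$ and all $t_n\in\{0,300\}$. For these, $\underline t^{(k)}$ is tame for every $k$. If we fix $k$ sufficiently large, then the corresponding sets $Z_k$ give pairwise disjoint continua in $J(f)$ whose orbits stay in $\{|z|\geq R\}$ and tend to infinity. They are not arc-like, and they have span zero because they are subcontinua of Julia continua. Their images under $\psi$ are as required. $\square$
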